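\documentclass[11pt]{amsart}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}
\usepackage{amsmath,amssymb}
\usepackage{a4wide}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\DeclareMathOperator{\card}{card}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\vL}{\varLambda}
\newcommand{\vO}{\varOmega}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\defeq}{\mathrel{\mathop:}=}
\newcommand{\exend}{\hfill $\Diamond$}

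\begin{document}

\title[Heilbronn's problem for quadrilaterals]
{Heilbronn's problem for quadrilaterals\\[2mm]
and the scarcity of thin triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We show that, among any $n$ points of the unit square, there are four
  whose convex hull has area at most $(\sqrt{2}/\pi+o(1))/n$. This
  lowers the best known constant from $2$ to $0.450\ldots$ Schmidt's
  question whether the area can be made $o(1/n)$ is not settled here.
  However, we reduce it to a counting problem for triangles: if the
  answer is negative, the extremal sets contain only a vanishing
  proportion of the very thin triangles that a random set contains.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}\label{sec:intro}

Heilbronn's problem asks how $n$ points should be placed in the unit
square if the smallest triangle they span is to have the largest
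possible area. The pigeonhole principle yields a triangle of area
$O(1/n)$, and Roth \cite{Roth1} was the first to obtain $o(1/n)$. After
further work by Schmidt \cite{Schmidt}, Roth \cite{Roth2}, and
Koml\'{o}s, Pintz and Szemer\'{e}di \cite{KPS1}, the upper bound was
brought down to $n^{-7/6+o(1)}$ by Cohen, Pohoata and Zakharov
\cite{CPZ1,CPZ2}; see \cite{KPS2,OAI} for lower bounds.

Much less is known once a fourth point is added. Let $\Delta(n)$ be the
smallest number such that any $n$ points of the unit square include
four whose convex hull has area at most $\Delta(n)$. Schmidt
\cite{Schmidt} proved $\Delta(n)\geqslant c\,n^{-3/2}$, and Lefmann
\cite{Lef} gained a power of $\log n$. In the other direction, cutting
the square into strips gives $\Delta(n)\leqslant(3+o(1))/n$, and Schmidt
asked whether $\Delta(n)=o(1/n)$; see also \cite[Sec.~4.8]{SS} and
\cite[Conj.~2]{CPZ1}. For fifty years, even the constant $3$ was not
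improved. In answer to a question of Szemer\'{e}di, Gajjala and Ravi
\cite{GR} then showed $\Delta(n)\leqslant(2+o(1))/n$, which is the best
previous bound that we are aware of.

Below, we prove
\[
   \Delta(n)\,\leqslant\,\Bigl(\frac{\sqrt{2}}{\pi}+o(1)\Bigr)\frac{1}{n}\, .
\]
The quadrilaterals we find consist of two short segments that lie far
apart and almost on a common line. Accordingly, we apply the pigeonhole
principle to segments rather than to points, with a suitable product of
two discs as the pigeonhole. We do not reach $o(1/n)$, so Schmidt's
question remains open. What we do show is that a negative answer would
have a strong consequence for \emph{triangles}. Namely, as $a\to0$, the
extremal sets would have only $o(a)$ times the natural count of
triangles of area at most $a/n$ and of a given small diameter, while
this number is proportional to $a$ for random sets. \smallskip

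We proceed as follows. Section~\ref{sec:prelim} introduces extremal
sequences of point sets and shows that they overpopulate no large convex
set (Lemma~\ref{lem:upper}). In Section~\ref{sec:frames}, we look at
these sets in a random, strongly stretched coordinate frame, where their
pair correlation becomes that of a Poisson process
(Proposition~\ref{prop:pairs}). Section~\ref{sec:segments} contains the
geometric inequality for two segments (Lemma~\ref{lem:segments}) and the
resulting upper bound (Theorem~\ref{thm:main}).

Section~\ref{sec:thin} then improves on Chebyshev's inequality for the
probability of an almost empty strip (Proposition~\ref{prop:empty}).
This gives the statement on thin triangles (Theorem~\ref{thm:thin}) and
the reduction of Schmidt's question (Corollary~\ref{coro:reduce}).

\section{Preliminaries}\label{sec:prelim}

We write $\vol$ for Lebesgue measure, $B_r$ for the closed disc of
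radius $r$ around $0$, and $u\wedge v=u_1v_2-u_2v_1$ for $u,v\in\RR^2$.
For a finite set $P\subset\RR^2$ with at least four elements, let
$\delta(P)$ be the least area of the convex hull of four distinct points
of $P$. With $Q=(0,1)^2$, we set
\[
   \Delta(n)\,\defeq\,\sup\{\delta(P):P\subset Q,\ \card(P)=n\}
   \quad\text{and}\quad
   \rho\,\defeq\,\limsup_{n\to\infty}\,n\,\Delta(n)\,\leqslant\,3\, .
\]
The supremum does not change when $Q$ is replaced by its closure. Areas
of convex hulls will always be estimated by means of the following
observation.

\begin{fact}\label{fact:hull}
  The area of the convex hull of four points is half the sum of the
  areas of the four triangles they span. It is also at most the sum of
  the areas of the three triangles that have a given one of the points
  as a vertex.
\end{fact}

\begin{proof}
  If the points are in convex position, the four triangles form two
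  triangulations of the hull. Otherwise, one triangle is the hull and
  the other three subdivide it. For the second claim, note that the hull
  is the union of the triangles that join the given point to its edges.
\end{proof}

Schmidt's question is whether $\rho=0$. Our upper bound is trivial in
that case, so we assume $\rho>0$ in all proofs.

\begin{definition}
  Let $\rho>0$. An \emph{extremal sequence} consists of sets
  $P_n\subset Q$, with $n$ running through an infinite set of integers,
  such that $\card(P_n)=n$ and $n\,\delta(P_n)\to\rho$.
\end{definition}

From now on, we fix an extremal sequence and take all limits in $n$
along it. To avoid boundary terms, we also use the periodic sets
$\vL_n\defeq P_n+\ZZ^2$. Implied constants may depend on $\rho$. The
first lemma is a limiting form of the density increment argument from
\cite{Roth1}.

\begin{lemma}\label{lem:upper}
  For every\/ $\eta>0$, there is a number\/ $V=V(\eta)$ such that, for
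  all sufficiently large\/ $n$ and all convex sets\/ $K\subset\RR^2$ of
  diameter at most\/ $1$, one has
\[
   \card(\vL_n\cap K)\,\leqslant\,(1+\eta)\,n\vol(K)+V .
\]
\end{lemma}

\begin{proof}
  Let $0<\varepsilon<1$. Choose $m_0\geqslant4$ with
  $m\,\Delta(m)\leqslant(1+\varepsilon)\rho$ for all $m\geqslant m_0$,
  and let $n$ be so large that
  $n\,\delta(P_n)\geqslant\rho/(1+\varepsilon)$. If a parallelogram $T$
  contains $m\geqslant m_0$ points of $P_n$, an affine map of $T$ onto
  the unit square shows that $\delta(P_n)\leqslant\vol(T)\,\Delta(m)$.
  Hence, every parallelogram satisfies
\[
   \card(P_n\cap T)\,\leqslant\,(1+\varepsilon)^2\,n\vol(T)+m_0\, .
\]

  Next, every convex body $K$ can be covered by $O(\varepsilon^{-2})$
  parallelograms of total area at most $(1+\varepsilon)\vol(K)$. Indeed,
  by John's theorem \cite{John}, we may assume
  $B_1\subseteq K\subseteq B_2$ after an affine change of coordinates.
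  The squares of a grid of mesh $\varepsilon/10$ that meet $K$ then lie
  in $(1+\varepsilon/5)K$. Consequently,
\[
   \card(P_n\cap K)\,\leqslant\,(1+\varepsilon)^3\,n\vol(K)
   +O(m_0\,\varepsilon^{-2})\, .
\]
  This also holds for convex sets without interior, as they contain at
  most three points of $P_n$. Finally, a set of diameter at most $1$
  meets at most four of the squares $Q+k$ with $k\in\ZZ^2$, and we apply
  the last inequality to each of the pieces.
\end{proof}

In particular, the sets $P_n$ are \emph{equidistributed} in
$\RR^2/\ZZ^2$. Indeed, by Lemma~\ref{lem:upper}, any weak limit of their
normalised counting measures is dominated by Lebesgue measure, and both
are probability measures. We also need to know that very close pairs are
rare.

\begin{lemma}\label{lem:close}
  For large\/ $n$ and\/ $0<r\leqslant\frac12$, the number of pairs\/
  $(p,q)\in P_n\times\vL_n$ with\/ $0<|p-q|\leqslant r$ is\/
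  $O(1+n^2r^2)$.
\end{lemma}

\begin{proof}
  By Lemma~\ref{lem:upper}, each $p$ has $O(1+nr^2)$ partners $q$. This
  proves the claim when $nr^2\geqslant\rho/8$. So, let $nr^2<\rho/8$,
  where each point has $O(1)$ partners. If $q\notin P_n$, then $p$ lies
  within distance $r$ of the boundary of $Q$. By Lemma~\ref{lem:upper}
  again, there are $O(1+nr)=O(1+n^2r^2)$ such points.

  For the pairs inside $P_n$, put $s=\rho/(8nr)>r$, and cover $Q$ by
  $O(1+n^2r^2)$ squares of side $s$. Suppose that $(p,q)$ and $(p',q')$
  are pairs without a common point, with $p$ and $p'$ in the same square.
  Each of the four triangles they span has one side of length at most $r$
  and another of length at most $4s$. Fact~\ref{fact:hull} then gives
  $\delta(P_n)\leqslant4rs=\rho/(2n)$, which is false for large $n$.
  Therefore, any two pairs that belong to the same square share a point,
  and each square accounts for $O(1)$ pairs.
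\end{proof}

\section{Random frames and pair correlation}\label{sec:frames}

Fix a length $\ell>0$ and put $D_n=\diag\bigl(\ell,1/(\ell n)\bigr)$.
Choose $c\in Q$ and $\theta\in[0,2\pi)$ uniformly and independently, let
$U_\theta$ be the rotation through $\theta$, and define
\[
   \Phi_n(z)\,\defeq\,c+U_\theta D_n z\, ,\qquad
   \vO_n\,\defeq\,\Phi_n^{-1}(\vL_n)\, ,\qquad
   N_n(K)\,\defeq\,\card(\vO_n\cap K)\, .
\]
The map $\Phi_n$ divides areas by $n$, and turns a disc into a needle
whose length does not tend to $0$. Averaging over $c$ gives
$\EE\,N_n(K)=\vol(K)$ for every Borel set $K$. Also, any four points of
$\vO_n\cap\Phi_n^{-1}(Q)$ have a convex hull of area at least
$n\,\delta(P_n)=\rho+o(1)$.

The next result plays the role that the almost orthogonality of strips
plays in Roth's analytic method \cite{Roth2,CPZ1}.

\begin{prop}\label{prop:pairs}
  Let\/ $\ell>0$ be fixed. For every convex body\/
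  $W\subset\RR^2\times\RR^2$, the expected number of pairs\/
  $(z,z')\in W$ of distinct points of\/ $\vO_n$ converges to\/ $\vol(W)$.
\end{prop}

\begin{proof}
  By approximation from above and below, it suffices to show that
\[
   E_n\,\defeq\,\EE\sum_{\substack{z,z'\in\vO_n\\ z\neq z'}}F(z,z')
   \;\longrightarrow\;\int F
\]
  for every continuous function $F$ of compact support. Put
  $G(v)=\int F(z,z+v)\dd z$, which is continuous and compactly
  supported. Averaging over $c$ and then over $\theta$, we obtain
\[
   E_n\,=\,\frac{1}{n^2}\sum_{p\in P_n}\,\sum_{q\in\vL_n\setminus\{p\}}
   \kappa_n\bigl(|q-p|\bigr)\, ,\qquad
   \kappa_n(r)\,\defeq\,\frac{n}{2\pi}\int_0^{2\pi}
   G\Bigl(\frac{r\cos\varphi}{\ell},\,n\ell r\sin\varphi\Bigr)\dd\varphi\, .
\]
  The functions $\kappa_n$ vanish outside a common bounded interval.
  Only angles with $\sin\varphi=O(1/(nr))$ contribute, whence
  $\kappa_n(r)=O(\min\{n,1/r\})$, with constants that depend on $F$ and
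  $\ell$. Moreover, the substitution $y=n\ell r\sin\varphi$ near
  $\varphi=0$ and $\varphi=\pi$ shows that
\[
   \kappa_n(r)\;\longrightarrow\;\kappa(r)\,\defeq\,
   \frac{1}{2\pi\ell r}\int_{\RR}
   \bigl(G(r/\ell,y)+G(-r/\ell,y)\bigr)\dd y\, ,
\]
  uniformly on every interval that is bounded away from $0$.

  Let $r_0>0$ be small. By Lemma~\ref{lem:close} and a dyadic
  decomposition of $[1/n,r_0]$, the terms with $|q-p|\leqslant r_0$
  contribute $O(n^{-1}+r_0)$ to $E_n$ in absolute value. Now, let
  $\chi\colon[0,\infty)\to[0,1]$ be continuous, with $\chi=0$ near $0$
  and $\chi=1$ on $[r_0,\infty)$. The function
  $(p,q)\mapsto\sum_{k\in\ZZ^2}(\chi\kappa)(|q+k-p|)$ is continuous and
  periodic in both variables, so equidistribution gives
\[
   E_n\,=\int_{\RR^2}(\chi\kappa)\bigl(|v|\bigr)\dd v+O(r_0)+o(1)\, .
\]
  As $r_0\to0$, the integral tends to
  $\int_0^\infty2\pi r\,\kappa(r)\dd r=\int G=\int F$.
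\end{proof}

The choice $W=K\times K$ has the following consequence.

\begin{coro}\label{coro:variance}
  For every convex body\/ $K\subset\RR^2$, the variance of\/ $N_n(K)$
  converges to\/ $\vol(K)$. \qed
\end{coro}

\section{Pairs of segments and the upper bound}\label{sec:segments}

Let $J$ be the rotation through $\pi/2$, and let $a>0$ and
$\lambda\geqslant1$ be parameters. To a segment with endpoints $z$ and
$z'$, we attach the two points
\[
   \xi^{\pm}\,\defeq\,m\pm\lambda Jv\, ,\qquad\text{where }\;
   m=\tfrac12(z+z')\;\text{ and }\;v=z'-z\, .
\]
In other words, the segment is turned through a right angle about its
midpoint and stretched by the factor $2\lambda$. With
$R\defeq\sqrt{2\lambda a}$, our pigeonhole is the convex body
\[
   W\,\defeq\,\{(z,z')\in\RR^2\times\RR^2:\xi^{+}\in B_R
   \text{ and }\xi^{-}\in B_R\}\, ,
\]
which is symmetric under the exchange of $z$ and $z'$. The linear map
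$(z,z')\mapsto(\xi^-,\xi^+)$ multiplies volumes by $(2\lambda)^2$, so
\begin{equation}\label{eq:volume}
   \vol(W)\,=\,\frac{(\pi R^2)^2}{4\lambda^2}\,=\,\pi^2a^2 .
\end{equation}
Every $(z,z')\in W$ satisfies $|m|\leqslant R$ and
$|v|\leqslant R/\lambda$. In particular, $z$ and $z'$ lie in $B_{2R}$.

\begin{lemma}\label{lem:segments}
  If\/ $(z^{}_1,z'_1)$ and\/ $(z^{}_2,z'_2)$ belong to\/ $W$, the set\/
  $\conv\{z^{}_1,z'_1,z^{}_2,z'_2\}$ has area at most\/
  $a\,(1+\lambda^{-1})$.
\end{lemma}

\begin{proof}
  Let $m_i$ and $v_i$ be the data of the two segments, and put
  $d=m_2-m_1$. The four triangles have areas
  $\frac12|v_1\wedge(d\pm\frac12v_2)|$ and
  $\frac12|v_2\wedge(d\pm\frac12v_1)|$. By Fact~\ref{fact:hull}, the
  area of the hull is thus at most
\begin{equation}\label{eq:three}
   \tfrac12\bigl(|v_1\wedge d|+|v_2\wedge d|+|v_1\wedge v_2|\bigr).
\end{equation}
  Choose the sign in $u=\pm\lambda Jv_1$ such that
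  $\langle u,d\rangle=\lambda\,|v_1\wedge d|$. Since $m_1-u\in B_R$, we
  get
\[
   2\lambda\,|v_1\wedge d|\,=\,
   |m_1-u|^2-|m_2-u|^2+|m_2|^2-|m_1|^2
   \,\leqslant\,R^2+|m_2|^2-|m_1|^2 .
\]
  The same holds with the indices interchanged. When we add the two
  inequalities, the midpoints cancel, and we find
  $|v_1\wedge d|+|v_2\wedge d|\leqslant R^2/\lambda=2a$. Together with
  $|v_1\wedge v_2|\leqslant R^2/\lambda^2=2a/\lambda$ and
  \eqref{eq:three}, this proves the claim.
\end{proof}

For $a<\rho$, the set $W$ can therefore not accommodate two segments with
four distinct endpoints. Segments with a common endpoint remain possible,
but they force a large hole and turn out to be negligible.

\begin{theorem}\label{thm:main}
  One has\/ $\rho\leqslant\sqrt{2}/\pi$. In other words, among any\/ $n$
  points of the unit square, there are four whose convex hull has area
  at most\/ $\bigl(\sqrt{2}/\pi+o(1)\bigr)/n$.
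\end{theorem}

\begin{proof}
  Assume $\rho>0$ and fix $0<a<\rho$. Let $\lambda\geqslant2\pi$ be so
  large that $a(1+\lambda^{-1})<\rho$ and $R^2\geqslant216$, and let
  $0<\ell\leqslant1/(6R)$. Consider the random graph whose edges are the
  two-element subsets $\{z,z'\}$ of $\vO_n$ with $(z,z')\in W$, and let
  $X_n$ be its number of edges. Proposition~\ref{prop:pairs} and
  \eqref{eq:volume} give
\begin{equation}\label{eq:mean}
   \EE\,X_n\;\longrightarrow\;\tfrac12\pi^2a^2 .
\end{equation}
  We now bound $X_n$ from above, for large $n$.

  The ellipse $\Phi_n(B_{3R})$ has diameter $6R\ell$, so it fails to lie
  in $Q$ with probability at most $12R\ell$. By Lemma~\ref{lem:upper},
  $X_n$ is always bounded by a constant that is independent of $n$ and
  $\ell$. This event thus contributes at most $C(R)\,\ell$ to $\EE\,X_n$.

  Suppose that $\Phi_n(B_{3R})\subset Q$. Then, any four points of
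  $\vO_n\cap B_{3R}$ have a convex hull of area larger than
  $a(1+\lambda^{-1})$. By Lemma~\ref{lem:segments}, no two edges are
  disjoint, so the edges form a star or a triangle. A star with three
  edges would put four points into a disc of radius $R/\lambda$, whose
  area is $2\pi a/\lambda\leqslant a$. Hence, $X_n\leqslant3$.

  If $X_n\geqslant2$, there are three points $z,z',z''\in\vO_n\cap B_{2R}$
  such that $z'$ and $z''$ lie within distance $R/\lambda$ of $z$. For
  any $y\in z+B_{R/4}$, Fact~\ref{fact:hull} gives
\[
   \vol\bigl(\conv\{z,z',z'',y\}\bigr)\,\leqslant\,
   \frac{R^2}{2\lambda^2}+2\cdot\frac{R^2}{8\lambda}
   \,=\,\frac{a}{\lambda}+\frac{a}{2}\,<\,a\, .
\]
  So, the disc $z+B_{R/4}\subset B_{3R}$ contains no further point of
  $\vO_n$. Fix a square grid of mesh $R/6$. A grid square $K$ that
  contains $z$ lies in this disc, and hence satisfies
  $N_n(K)\leqslant3$. The number of grid squares that meet $B_{2R}$ is
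  bounded by an absolute constant, and each has area
  $R^2/36\geqslant6$. By Corollary~\ref{coro:variance} and Chebyshev's
  inequality, the probability that one of them contains at most three
  points is $O(R^{-2})+o(1)$.

  Comparing these estimates with \eqref{eq:mean}, we arrive at
\[
   \tfrac12\pi^2a^2\,\leqslant\,1+O(R^{-2})+C(R)\,\ell\, .
\]
  Letting $\ell\to0$ and then $\lambda\to\infty$ gives
  $a\leqslant\sqrt{2}/\pi$. As $a<\rho$ was arbitrary, the claim follows.
\end{proof}

\begin{remark}
  The square can be replaced by any convex body of area $1$. Indeed,
  cover the body by $O(\varepsilon^{-2})$ parallelograms of total area at
  most $1+\varepsilon$, as in the proof of Lemma~\ref{lem:upper}. For a
  set $P$ of $n$ points in the body with $\delta(P)>0$, counting the
  points in each parallelogram gives
  $n\leqslant(1+\varepsilon)(\rho+\varepsilon)/\delta(P)+O_\varepsilon(1)$.
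  \exend
\end{remark}

\section{Empty strips and thin triangles}\label{sec:thin}

In the last proof, a triangle of very small area forced a large hole.
Quantitatively, a triangle of area $a$ in $\vO_n$ is surrounded by a hole
whose area is of order $1/a$. By Chebyshev's inequality, a region of area
$A$ is almost empty with probability $O(1/A)$, and this is just enough to
allow as many thin triangles as a random set has, up to a constant
factor. We now use Lemma~\ref{lem:upper} to gain an arbitrarily large
factor. The reason is that the points missing from a thin strip cannot
be made up for nearby, so they are also missing from the many wider
strips that contain it.

\begin{prop}\label{prop:empty}
  Let\/ $T_A=[-1,1]\times[-A,A]$. For every\/ $\varepsilon>0$, there is
  an\/ $A_0$ such that, for all\/ $A\geqslant A_0$ and all\/
  $0<\ell\leqslant\frac12$, one has
\[
   \limsup_{n\to\infty}\,\PP\bigl(N_n(T_A)\leqslant3\bigr)
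   \,\leqslant\,\frac{\varepsilon}{A}\, .
\]
\end{prop}

\begin{proof}
  Fix an integer $M\geqslant6400/\varepsilon$, put $\eta=1/(160M)$, and
  let $V=V(\eta)$ be as in Lemma~\ref{lem:upper}. We take
  $A_0=160\,(3M^2+4M^4V)$. For $1\leqslant i,j\leqslant M$, consider the
  strips
\[
   S_{ij}\,\defeq\,\bigl\{(x,y):0\leqslant x\leqslant1,\
   |y/A-(1-x)\,i-x\,j|\leqslant\tfrac12\bigr\}.
\]
  Each has area $A$ and lies in the rectangle
  $K=[0,1]\times\bigl[\frac12A,(M+\frac12)A\bigr]$ of area $MA$. Call
  $S_{ij}$ \emph{light} if $N_n(S_{ij})\leqslant3$, and let $m$ be the
  number of light strips.

  For large $n$, the set $D_nS_{ij}$ lies in the image of $D_nT_A$ under
  an orientation-preserving isometry. Modulo $\ZZ^2$, the distribution
  of the map $z\mapsto c+U_\theta z$ does not change when it is
  precomposed with such an isometry. Consequently,
\begin{equation}\label{eq:light}
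   \EE\,m\,\geqslant\,M^2\,\PP\bigl(N_n(T_A)\leqslant3\bigr).
\end{equation}

  Suppose that $m\geqslant1$, and let $U$ be the union of the light
  strips. We estimate its area by C\'{o}rdoba's argument \cite{Cor}. The
  strips $S_{ij}$ and $S_{i'j'}$ can only meet above those $x$ with
  $|(1-x)(i-i')+x(j-j')|\leqslant1$. If
  $h=\max\{|i-i'|,|j-j'|\}\geqslant2$, these $x$ form an interval of
  length at most $2/(h-1)$. Hence, for every $h\geqslant0$, we have
  $\vol(S_{ij}\cap S_{i'j'})\leqslant4A/(h+1)$. Given $(i,j)$, each value
  $h\geqslant1$ occurs at most $8h$ times. Treating $h\leqslant\sqrt{m}$
  and $h>\sqrt{m}$ separately, we see that the intersections of one strip
  with all light strips have areas that sum to at most $40A\sqrt{m}$.
  The Cauchy--Schwarz inequality, applied to the sum of the indicator
  functions of the light strips, now gives
  $(mA)^2\leqslant\vol(U)\cdot40A\,m^{3/2}$, that is,
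\[
   \vol(U)\,\geqslant\,\tfrac{1}{40}A\sqrt{m}\, .
\]

  The lines that bound the light strips from above and below cut $K$
  into at most $4M^4$ closed convex cells. Those not contained in $U$
  cover $K\setminus U$ and have total area $MA-\vol(U)$. For large $n$,
  Lemma~\ref{lem:upper} applies to their images under $\Phi_n$, and
  yields
\[
   N_n(K)\,\leqslant\,3M^2+4M^4V
   +(1+\eta)\bigl(MA-\tfrac{1}{40}A\sqrt{m}\,\bigr)
   \,\leqslant\,MA-\tfrac{1}{80}A\sqrt{m}\, ,
\]
  by our choice of $\eta$ and $A_0$. Thus,
  $(N_n(K)-MA)^2\geqslant mA^2/6400$, which trivially holds for $m=0$ as
  well. Taking expectations, and using \eqref{eq:light} together with
  Corollary~\ref{coro:variance}, we obtain
\[
   \frac{M^2A^2}{6400}\;\PP\bigl(N_n(T_A)\leqslant3\bigr)
   \,\leqslant\,MA+o(1)\, ,
\]
  and the claim follows from the choice of $M$.
\end{proof}

Let $\tau_n(a,t)$ be the number of triangles with vertices in $P_n$ that
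have area at most $a/n$ and diameter in $[t,2t]$. For comparison, consider
$n$ independent uniform points in $Q$, with $t$ small and $n$ large. They
span about $\frac32\pi t^2n^2$ segments with length in $[t,2t]$, and each
is the longest side of about $4a$ such triangles on average. The expected
count is then about $6\pi a\,t^2n^2$.

\begin{theorem}\label{thm:thin}
  If\/ $\rho>0$, every extremal sequence satisfies
\[
   \lim_{a\to0}\;\limsup_{t\to0}\;\limsup_{n\to\infty}\;
   \frac{\tau_n(a,t)}{a\,t^2n^2}\,=\,0\, .
\]
\end{theorem}

\begin{proof}
  Let $\varepsilon>0$, and set
\[
   w=\frac{\rho}{8nt}\, ,\qquad \ell=\frac{\rho\,t}{16a}\, ,\qquad
   A=\frac{\ell nw}{4}=\frac{\rho^2}{512\,a}\, .
\]
  We take $a\leqslant\rho/128$ so small that $A\geqslant A_0$ in
  Proposition~\ref{prop:empty}, then $t$ so small that
  $\ell\leqslant\frac12$, and finally $n$ large. Note that
  $D_nT_A=[-\ell,\ell]\times[-w/4,w/4]$ and $2t\leqslant\ell/4$.

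  Consider a triangle $pqr$ that is counted by $\tau_n(a,t)$, with
  longest side $pq$. In orthonormal coordinates with origin $p$ and first
  axis through $q$, we have $0\leqslant r_1\leqslant2t$ and
  $|r_2|\leqslant2a/(nt)\leqslant w/8$. If $y$ lies in the rectangle
  $\varPi=[-4\ell,4\ell]\times[-w,w]$, Fact~\ref{fact:hull} gives
\[
   \vol\bigl(\conv\{p,q,r,y\}\bigr)\,\leqslant\,
   \frac{a}{n}+tw+\Bigl(tw+\frac{4a\ell}{nt}\Bigr)
   \,=\,\frac{a+\rho/2}{n}\,<\,\delta(P_n)\, .
\]
  Therefore, $P_n\cap\varPi=\{p,q,r\}$.

  If $\varPi\not\subset Q$, the point $p$ lies within distance $5\ell$ of
  the boundary of $Q$. By Lemma~\ref{lem:upper}, there are then
  $O(\ell n)$ choices for $p$, next $O(t^2n)$ choices for $q$, and
  finally $O(1)$ choices for $r$. So, the number of these triangles is
  $O(t^3n^2/a)$.

  Now, let $\varPi\subset Q$. Consider the event that, in the above
  coordinates, $|c_1|\leqslant\ell/4$ and $|c_2|\leqslant w/16$, while
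  $\theta$ differs from the direction of $q-p$ by at most $w/(32\ell)$.
  It has probability $w^2/(512\pi)$. On this event, the rectangle
  $\Phi_n(T_A)$ lies in $\varPi$. It also contains $p$, $q$ and $r$,
  because these points are within distance $\ell$ of $c$ and within
  distance $\frac{w}{8}+\frac{w}{16}+\frac{w}{32}<\frac{w}{4}$ of the long
  axis. Hence, $\vL_n\cap\Phi_n(T_A)=\{p,q,r\}$. The events that belong
  to different triangles are thus disjoint, and each of them implies
  $N_n(T_A)=3$. By Proposition~\ref{prop:empty}, the number of such
  triangles is at most
\[
   \frac{512\pi}{w^2}\Bigl(\frac{\varepsilon}{A}+o(1)\Bigr)
   \,=\,O(\varepsilon\,a\,t^2n^2)+o(n^2)\, .
\]
  Altogether,
  $\limsup_n\tau_n(a,t)/(a\,t^2n^2)=O(\varepsilon+t/a^2)$, with a
  constant that only depends on $\rho$. This proves the theorem.
\end{proof}

Combining Theorem~\ref{thm:thin} with Lemma~\ref{lem:upper}, we obtain a
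sufficient condition for a positive answer to Schmidt's question in which
quadrilaterals no longer occur.

\begin{coro}\label{coro:reduce}
  Suppose that every sequence of\/ $n$-point sets\/ $P_n\subset Q$, with\/
  $n\to\infty$, that satisfies the conclusion of
  Lemma~\textnormal{\ref{lem:upper}} also satisfies
\[
   \limsup_{a\to0}\;\limsup_{t\to0}\;\limsup_{n\to\infty}\;
   \frac{\tau_n(a,t)}{a\,t^2n^2}\,>\,0\, .
\]
  Then, $\Delta(n)=o(1/n)$. \qed
\end{coro}

We do not know whether the hypothesis of Corollary~\ref{coro:reduce}
holds. The analytic method of \cite{Roth2,KPS1,CPZ1,CPZ2} produces
triangles of area far below $1/n$, but it does so by joining a close pair
of points to a distant third one. In a random set, most triangles of area
at most $a/n$ have sides of comparable lengths, and it is the number of
these that one would want to bound from below.

\begin{thebibliography}{99}

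\bibitem{CPZ1}
A.~Cohen, C.~Pohoata and D.~Zakharov,
A new upper bound for the Heilbronn triangle problem,
\emph{preprint} (2023); \texttt{arXiv:2305.18253}.

\bibitem{CPZ2}
A.~Cohen, C.~Pohoata and D.~Zakharov,
Lower bounds for incidences,
\emph{Invent.\ Math.} \textbf{240} (2025), 1045--1118.

\bibitem{Cor}
A.~C\'{o}rdoba,
The Kakeya maximal function and the spherical summation multipliers,
\emph{Amer.\ J.\ Math.} \textbf{99} (1977), 1--22.

\bibitem{GR}
R.~Gajjala and J.~Ravi,
Improved upper bounds for the Heilbronn's problem for $k$-gons,
\emph{preprint} (2024); \texttt{arXiv:2405.12945}.

\bibitem{John}
F.~John,
Extremum problems with inequalities as subsidiary conditions,
in \emph{Studies and Essays Presented to R.~Courant on his 60th Birthday},
Interscience, New York (1948), pp.~187--204.

\bibitem{KPS1}
J.~Koml\'{o}s, J.~Pintz and E.~Szemer\'{e}di,
On Heilbronn's triangle problem,
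\emph{J.\ London Math.\ Soc.} (2) \textbf{24} (1981), 385--396.

\bibitem{KPS2}
J.~Koml\'{o}s, J.~Pintz and E.~Szemer\'{e}di,
A lower bound for Heilbronn's problem,
\emph{J.\ London Math.\ Soc.} (2) \textbf{25} (1982), 13--24.

\bibitem{Lef}
H.~Lefmann,
Distributions of points in the unit square and large $k$-gons,
\emph{European J.\ Combin.} \textbf{29} (2008), 946--965.

\bibitem{OAI}
OpenAI,
A power improvement in the Heilbronn triangle lower bound,
\emph{preprint} (2026); \texttt{github.com/openai/math}.

\bibitem{Roth1}
K.\,F.~Roth,
On a problem of Heilbronn,
\emph{J.\ London Math.\ Soc.} \textbf{26} (1951), 198--204.

\bibitem{Roth2}
K.\,F.~Roth,
On a problem of Heilbronn, II,
\emph{Proc.\ London Math.\ Soc.} (3) \textbf{25} (1972), 193--212.

\bibitem{Schmidt}
W.\,M.~Schmidt,
On a problem of Heilbronn,
\emph{J.\ London Math.\ Soc.} (2) \textbf{4} (1972), 545--550.

\bibitem{SS}
M.~Simonovits and E.~Szemer\'{e}di,
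Embedding graphs into larger graphs: results, methods, and problems,
\emph{preprint} (2019); \texttt{arXiv:1912.02068}.

\end{thebibliography}

\end{document}
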